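# Separating Chvátal comb and odd CAT inequalities is NP-hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Chvátal's comb inequalities of 1973, in which every tooth meets the handle in one vertex, lie between two classes of cutting planes for the travelling salesman problem that can be separated in polynomial time. Their own complexity has remained open, and the recent hardness theorem of Finet and Drouin-Touchette for general combs does not decide it. We prove that detecting a violated Chvátal comb is strongly NP-complete, even for points of the subtour elimination polytope and teeth with two or five vertices. The same holds for simple combs. The reduction starts from a half-integral point whose violated combs can be classified. It then averages this point with tours whose slacks encode an objective function. We also determine the complexity of three standard families for the asymmetric problem. Separation is NP-hard for the odd CAT and source–destination inequalities, whereas the $D_k^+$ and $D_k^-$ inequalities can be separated in polynomial time.

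## 1 Introduction

The travelling salesman problem (TSP) is to find a cheapest tour through all vertices of a complete graph or, in the asymmetric version, of a complete digraph. Exact solvers work with a linear relaxation and strengthen it with valid inequalities. Each class of inequalities therefore comes with a *separation problem*: given a fractional point, find a member of the class that it violates, or report that there is none.

The oldest classes beyond the subtour constraints form a chain:

$$
\text{2-matching}\ \subset\ \text{Chvátal combs}\ \subset\ \text{simple combs}\ \subset\ \text{combs}.
$$

The first class has been separable in polynomial time since 1982 [18]. Padberg and Grötschel conjectured the same for the last [17], but Finet and Drouin-Touchette recently proved that it is NP-hard [6]. Their reduction relies on teeth with two vertices on each side of the handle, so it does not apply to the two middle classes. For those classes the evidence pointed towards tractability, since Fleischer, Letchford and Lodi [8] separate a superclass of both in polynomial time.

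In this paper we prove that exact separation is NP-hard for both middle classes. We take from [6] the idea of working at a half-integral point, where any violated comb is built from tight sets and can be read as a Boolean assignment. The difficulty is that the gadget of [6] no longer encodes its Boolean relation once all teeth are simple. We therefore use the half-integral point only to offer independent binary choices, and we make the choices interact by mixing tours into the point. The same approach handles the odd CAT inequalities of the asymmetric TSP. For the $D_k$ inequalities, the corresponding slack analysis leads to an algorithm.

Sections 1.1 and 1.2 give the definitions and review earlier work. Section 2 states the theorems and their consequences. Sections 3.1–3.4 treat combs, Section 3.5 treats odd CATs, and Section 3.6 treats the $D_k$ inequalities. Section 4 concludes.

### 1.1 The subtour elimination polytopes

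Consider the complete graph on a set $V$ of $n$ vertices. Write $\delta(S)$ for the edges leaving $S$, $E(S)$ for the edges inside $S$, and $E(A,B)$ for the edges between disjoint sets $A$ and $B$. Put $x(F)=\sum_{e\in F}x_e$ and $x(A,B)=x(E(A,B))$. The polytope $\mathrm{SEP}(n)$ is defined by

$$
x\ge0,\qquad x(\delta(\{v\}))=2\quad(v\in V),\qquad x(\delta(S))\ge2\quad(\varnothing\ne S\subsetneq V).
$$

The *excess* of $S$ is $e_x(S)=x(\delta(S))/2-1$, and $S$ is *tight* if its excess is zero. We identify tours with their incidence vectors. A *run* of $S$ in a tour $\tau$ is a maximal subpath of $\tau$ inside $S$. Thus $e_\tau(S)$ is the number of runs minus one. A point $x$ is *half-integral* if $2x$ is integral.

In the complete digraph, $x(A:B)$ is the weight of the arcs with tail in $A$ and head in $B$. The polytope $\mathrm{ASEP}(n)$ consists of the nonnegative vectors for which every node has in-weight and out-weight one and $x(V\setminus S:S)\ge1$ for all $\varnothing\neq S\subsetneq V$.

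The input to each separation problem is a rational point of the appropriate polytope. This condition can be checked in polynomial time by a minimum cut computation.

### 1.2 The inequalities and exact separation

**Combs.** A comb has a handle $H$ and an odd number $s\ge3$ of disjoint teeth $T_1,\dots,T_s$. The two *halves* $A_i=T_i\cap H$ and $B_i=T_i\setminus H$ of every tooth are nonempty. The comb inequality [11] states that the slack

$$
\sigma_x=x(\delta(H))+\sum_{i=1}^s x(\delta(T_i))-3s-1 \tag{1}
$$

is nonnegative. A comb is a *Chvátal comb* [5] if $|A_i|=1$ for all $i$. It is *simple* if every tooth has a half of size one. Combs whose teeth all have size two give the 2-matching inequalities.

Carr [4] separates combs with a fixed number of teeth in polynomial time. Letchford [14] separates the larger class of domino-parity inequalities when the support graph is planar. Letchford and Lodi [15] announced a polynomial algorithm for simple combs. As the journal version [8] makes explicit, the class actually separated is that of the simple domino-parity inequalities. The algorithm may return an inequality that is not a comb, and then it does not reveal whether a simple comb is violated.

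**Odd CATs.** Two distinct arcs are *incompatible* if they have the same tail, have the same head, or are reverses of each other. An *odd closed alternating trail* (odd CAT) is a cyclic sequence $C$ of distinct arcs, of odd length $t\ge5$, in which two arcs are incompatible exactly when they are consecutive. A node is a *source* if two arcs of $C$ leave it, and a *sink* if two arcs of $C$ enter it. It may be both. Let $Q$ be the set of arcs outside $C$ that go from a source to a sink. Balas [1] proved that every tour satisfies

$$
x(C\cup Q)\le (t-1)/2. \tag{2}
$$

**Source–destination inequalities.** Take a handle and $s$ disjoint teeth with nonempty halves, where $s$ is now arbitrary. Let $S$ and $D$ be disjoint sets that avoid the handle and the teeth, with $|S|+|D|+s$ odd. The source–destination (SD) inequality of Balas and Fischetti [2] is

$$
x(H\cup S:H\cup D)+\sum_i x(T_i:T_i)\le |H|+\sum_i(|T_i|-1)+\frac{|S|+|D|-s-1}{2}. \tag{3}
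$$

**The $D_k$ inequalities.** For distinct nodes $i_1,\dots,i_k$ with $3\le k\le n-1$, the $D_k^+$ inequality of Grötschel and Padberg [12] is

$$
x_{i_1i_k}+\sum_{h=2}^{k}x_{i_hi_{h-1}}+2\sum_{h=2}^{k-1}x_{i_1i_h}+\sum_{2\le j<h\le k-1}x_{i_ji_h}\le k-1. \tag{4}
$$

Reversing every arc gives the $D_k^-$ inequality.

The branch-and-cut algorithm of Fischetti and Toth [7] finds $D_k$ inequalities by implicit enumeration and odd CATs by a heuristic. Caprara and Fischetti [3] separate a weakened form of (2) in polynomial time. We know of no earlier polynomial algorithm or hardness proof for the exact separation of (2), (3) or (4).

## 2 Results

### 2.1 NP-completeness and proof outline

Both reductions produce a point

$$
x^*=\frac{\theta y+\tau_1+\dots+\tau_N}{\theta+N}, \tag{5}
$$

where $y$ is half-integral, the $\tau_j$ are tours, and $\theta$ is a positive integer.

Tours satisfy every valid inequality, so an inequality violated by $x^*$ must be violated by $y$. We classify the inequalities violated by $y$. For combs, this step follows the scheme of [6]. We list the tight sets of a six-vertex gadget, classify all tight cuts, exclude large teeth by contraction, and use the odd number of teeth to put two reference sets on opposite sides of the handle.

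The new ingredient is the use of the tours. Each violated inequality determines a vector of bits, and the slack of a suitable tour is a quadratic function of those bits. The weight $\theta$ then acts as the threshold of a quadratic optimization problem. Testing cuts against a known tour is also the basis of primal separation [16]; here many tours are used to encode an instance.

**Theorem 1.** *Deciding whether $x^*\in\mathrm{SEP}(n)$ violates a Chvátal comb inequality is strongly NP-complete, and so is the corresponding problem for simple combs. More precisely, from a graph $\Gamma$ and an integer $\kappa$ one can construct in polynomial time a point $x^*\in\mathrm{SEP}(n)$, with a polynomially bounded common denominator, such that:*

1. *if $\Gamma$ has an independent set of size $\kappa$, then $x^*$ violates a Chvátal comb whose teeth have two or five vertices;*
2. *otherwise, $x^*$ violates no comb inequality.*

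Separation is thus NP-hard for every class that contains the Chvátal combs and consists of combs.

**Theorem 2.** *Deciding whether $x^*\in\mathrm{ASEP}(n)$ violates an odd CAT inequality is strongly NP-complete.*

The reduction in [6] and our two reductions all begin by writing a slack as a sum of nonnegative terms, minus one. For (4), the same calculation shows that every prefix of a violated sequence defines a small cut, which gives the following result.

**Theorem 3.** *Given $x^*\in\mathrm{ASEP}(n)$, one can find in polynomial time a most violated $D_k^+$ or $D_k^-$ inequality, over all $k$, or determine that none is violated.*

### 2.2 Corollaries and consequences

**Corollary 4.** *Deciding whether $x^*\in\mathrm{ASEP}(n)$ violates an SD inequality is strongly NP-complete.*

*Proof.* The sets defining a violated inequality are a certificate. For hardness, let $z\in\mathrm{SEP}(n)$ be the point of Theorem 1 and put $x_{ij}=x_{ji}=z_{ij}/2$. Then $x\in\mathrm{ASEP}(n)$. By the degree equations, a comb inequality for $z$ can be written as

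$$
z(E(H))+\sum_i z(E(T_i))\le|H|+\sum_i(|T_i|-1)-\frac{s+1}2. \tag{6}
$$

This is (3) with $S=D=\varnothing$. It remains to show that $x$ satisfies (3) whenever $z$ satisfies all comb inequalities.

Suppose $s$ is odd, and put $H'=H\cup S\cup D$. Then (6) holds for both $H$ and $H'$; when $s=1$ it follows from the subtour constraints. Moreover,

$$
x(H\cup S:H\cup D)=z(E(H))+\tfrac12z(H,S\cup D)+\tfrac12z(S,D)\le\tfrac12\bigl(z(E(H))+z(E(H'))\bigr).
$$

Averaging the two instances of (6) gives (3).

Suppose $s$ is even. Then $|S|\ne|D|$, and by symmetry we may assume $|D|\le|S|-1$. Arcs from $B_i$ to $A_i$ enter $H$ from outside $H\cup S$. The in-degree equations therefore give

$$
x(H\cup S:H\cup D)\le|H|+|D|-\tfrac12\sum_i z(A_i,B_i).
$$

The subtour constraints for $T_i$, $A_i$ and $B_i$ give

$$
z(E(T_i))-\tfrac12z(A_i,B_i)=\tfrac12\bigl(z(E(T_i))+z(E(A_i))+z(E(B_i))\bigr)\le|T_i|-\tfrac32.
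$$

Adding these bounds and using $|D|\le(|S|+|D|-1)/2$ proves (3). ∎

The *relaxation* of a class is the set of points in the appropriate subtour polytope that satisfy all inequalities of the class.

**Corollary 5.** *For the Chvátal comb, simple comb, odd CAT and SD relaxations, membership is coNP-complete and linear optimization is NP-hard under Turing reductions. Linear optimization over the relaxation given by all $D_k^+$ and $D_k^-$ inequalities takes polynomial time.*

*Proof.* A violated constraint certifies nonmembership, so the first assertion follows from Theorems 1 and 2 and Corollary 4. Each of these polytopes is defined by inequalities of polynomial encoding length. For such polytopes, separation and linear optimization reduce to each other in polynomial time [10, Theorem 6.4.9]. This gives the hardness of optimization and, with Theorem 3, the last assertion. ∎

In particular, complexity is not monotone along the chain formed by the 2-matching, Chvátal comb, simple comb and simple domino-parity relaxations. Optimization is polynomial over the weakest [18] and the strongest [8], and NP-hard over the two in between.

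## 3 Proof details

### 3.1 Structure of violated combs

For a comb and a point $x$, define the *residual* and the *tooth weights* by

$$
\rho_x=x(\delta(H))-\sum_i x(A_i,B_i),\qquad w_x(T_i)=e_x(A_i)+e_x(B_i)+e_x(T_i).
$$

The residual is the weight of the edges of $\delta(H)$ that lie inside no tooth. Since

$$
x(\delta(A_i))+x(\delta(B_i))=x(\delta(T_i))+2x(A_i,B_i), \tag{7}
$$

we have $w_x(T_i)=x(\delta(T_i))+x(A_i,B_i)-3$. This yields the known identity [14, 6]

$$
\sigma_x=\rho_x+\sum_i w_x(T_i)-1. \tag{8}
$$

The *semicut* of a tooth is the set of positive edges between its halves. The next lemma is from [6, Section 3.1]; we include the short proof.

**Lemma 6.** *Let $y\in\mathrm{SEP}(n)$ be half-integral. Every comb has integer slack $\sigma_y\ge-1$. If the comb is violated, then all teeth and their halves are tight, each semicut has weight one, and the positive edges of $\delta(H)$ are the disjoint union of the semicuts.*

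*Proof.* Each cut weight $y(\delta(S))=2|S|-2y(E(S))$ is an integer, so $\sigma_y$ is an integer. The residual and all excesses in (8) are nonnegative. Hence $\sigma_y\ge-1$, and they all vanish when $\sigma_y<0$. Equation (7) then gives $y(A_i,B_i)=1$. ∎

**Lemma 7.** *Consider an inequality valid for all tours, with affine slack function $\sigma$. Suppose that $\sigma_y$ is an integer at least $-1$. The point (5) violates the inequality if and only if*

$$
\sigma_y=-1\qquad\text{and}\qquad\sum_j\sigma_{\tau_j}<\theta.
$$

*Proof.* We have $(\theta+N)\sigma_{x^*}=\theta\sigma_y+\sum_j\sigma_{\tau_j}$, and every $\sigma_{\tau_j}$ is nonnegative. ∎

A tour crosses every cut an even number of times. By (1), the slack of a comb at a tour is therefore an even integer.

### 3.2 A six-vertex gadget encoding a binary choice

A *strand* has vertex set $U=\{g,r,c,d,d',c'\}$. The edges $gr$, $cd$, $dd'$ and $d'c'$ have weight one. The edges $rc$ and $rc'$ have weight one half. Let $P$ denote the path $c,d,d',c'$, and also its vertex set.

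Fix an odd integer $m\ge5$ and take strands $U_1,\dots,U_m$, with indices modulo $m$. Join consecutive strands by the *ring edges* $g_vg_{v+1}$ and $c'_vc_{v+1}$, each of weight one half. Give all other edges weight zero, and call the resulting point $y$. Every vertex has weighted degree two.

```
   g(v-1) ------------ g ------------ g(v+1)
                       ║
                       r
                     /   \
  c'(v-1) --------- c     c' --------- c(v+1)
                    ║     ║
                    d ═══ d'
```

*Figure 1. The strand $U_v$. Double lines have weight one and single lines have weight one half.*

Contracting $V\setminus U_v$ to a single vertex $o$ gives the *rooted strand*.

**Lemma 8.** *The rooted strand violates no subtour constraint and no comb inequality. The tight subsets of $U$ are $\{g\}$, $\{r\}$, $\{g,r\}$, $\{r\}\cup P$, $U$, and the subpaths of $P$.*

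*Proof.* The rooted strand is the average of the two tours

$$
(o,g,r,c,d,d',c')\qquad\text{and}\qquad(o,g,r,c',d',d,c).
$$

This proves the first assertion. A subset of $U$ is tight exactly when it forms a single run in both tours. If such a set contains $r$ and meets $P$, then it contains $c$ and $c'$, and hence all of $P$. The list follows. ∎

Consequently, a tight tooth inside $U$ with two tight halves has one of three types.

| Type | Halves | Semicut |
|---|---|---|
| (a) | $\{g\}$ and $\{r\}$, or $\{g\}$ and $\{r\}\cup P$ | $gr$ |
| (b) | $\{r\}$ and $P$, or $\{g,r\}$ and $P$ | $rc,\ rc'$ |
| (c) | two adjacent subpaths of $P$ | one edge of $P$ |

For $I\subseteq\{1,\dots,m\}$, the *standard comb* $K(I)$ has handle

$$
H=\{g_1,\dots,g_m\}\cup\{r_v:v\in I\}\cup\{d_v,d'_v:v\notin I\}.
$$

For each $v\in I$ it has the tooth $\{r_v\}\cup P_v$. For each $v\notin I$ it has the teeth $\{g_v,r_v\}$, $\{c_v,d_v\}$ and $\{c'_v,d'_v\}$.

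The number of teeth is $3m-2|I|$, which is odd and at least five. Each tooth meets $H$ in one vertex, so $K(I)$ is a Chvátal comb. At $y$, its teeth and their halves are tight and its residual is zero. Its slack is therefore $-1$.

### 3.3 From independent sets to a weighted graph

We reduce from the NP-complete problem of deciding whether a graph $\Gamma$ has an independent set of size $\kappa$ [9]. By adding isolated vertices and increasing $\kappa$ accordingly, we may assume that its vertex set is $\{1,\dots,m\}$, with $m\ge5$ odd and $1\le\kappa\le m$. Orient the edges arbitrarily. Let $F$ be the resulting set of ordered pairs, and let $n_v$ be the number of pairs whose second entry is $v$.

For a nonempty list $L$ of strands, define a path $Z(L)$ that visits them in turn. It traverses the first strand in the order $g,r,c,d,d',c'$, the second in the reverse order, and continues alternately. The path begins at a $g$-vertex. It ends at a $c'$-vertex if $|L|$ is odd, and at a $g$-vertex if $|L|$ is even.

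For each vertex $v$, divide the other strands into a list $L_1$ of length two and a list $L_2$ of even length $m-3$. Define the tour

$$
\tau_v=\bigl(r_v,c_v,d_v,d'_v,c'_v,\ Z(L_1),\ g_v,\ Z(L_2)\bigr).
$$

For each $(u,v)\in F$, let $L$ list the $m-2$ strands other than $U_u$ and $U_v$. Define the tour

$$
\tau_{uv}=\bigl(g_u,r_u,\ d_v,c_v,r_v,g_v,\ Z(L),\ c_u,d_u,d'_u,c'_u,\ c'_v,d'_v\bigr).
$$

The point $x^*$ is given by (5), using each $\tau_{uv}$ once, each $\tau_v$ exactly $1+n_v$ times, and

$$
\theta=2(|F|+m-\kappa)+1. \tag{9}
$$

It has $n=6m$ vertices, and its coordinates have the common denominator $2(\theta+N)=O(|F|+m)$.

### 3.4 Correctness of the reduction

#### 3.4.1 Classification of tight cuts

**Lemma 9.** *The point $y$ belongs to $\mathrm{SEP}(6m)$. If $S$ is tight, then $S$ is a union of strands, or one of $S$ and $V\setminus S$ is contained in a strand.*

*Proof.* Let $S$ be a nonempty proper set with $y(\delta(S))\le2$, and color the vertices by membership in $S$. Call a strand *split* if it contains both colors.

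The internal edges of a split strand contribute at least one to the cut. Equality holds only if the internal cut is $\{gr\}$ or $\{rc,rc'\}$. In both cases, $c$ and $c'$ have the color opposite to that of $g$.

Suppose at least two strands are split. Then exactly two are split, each contributes one, and no ring edge is cut. If $U_v$ is split, the uncut ring edges show that $g_{v+1}$ and $c_{v+1}$ have different colors, as do $g_{v-1}$ and $c'_{v-1}$. Three strands are then split, a contradiction.

Suppose that only $U_v$ is split and that the other strands do not all have the same color. Each color change between two consecutive unsplit strands contributes one, so there is exactly one such change. Hence $g_{v-1}$ and $g_{v+1}$ have different colors, and a ring edge at $g_v$ is cut as well. The cut then exceeds two, a contradiction. So if only $U_v$ is split, then $S$ or its complement lies in $U_v$, and the cut has weight at least two by Lemma 8.

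If no strand is split, then $S$ is a union of strands. Its cut weight is the number of color changes around the ring, which is at least two. ∎

By convexity, $x^*\in\mathrm{SEP}(6m)$ as well.

#### 3.4.2 Classification of violated combs

Replacing a handle by its complement does not change the comb inequality.

**Lemma 10.** *In every comb violated by $y$, each tooth lies inside a strand. After complementing the handle if necessary, $g_v\in H$ and $c_v,c'_v\notin H$ for all $v$. If $r_v\in H$, then $U_v$ contains a tooth of type (b), and $P_v\cap H=\varnothing$.*

*Proof.* By Lemma 6, all teeth and their halves are tight.

First, no half contains $V\setminus U_v$ for any $v$. Otherwise the handle and each tooth would either contain $V\setminus U_v$ or avoid it. Contracting this set would preserve the comb conditions and all cut weights. The result would be a violated comb in the rooted strand, contrary to Lemma 8. By Lemma 9, every half is therefore a union of strands or a proper subset of a strand.

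Let $T$ be a tooth with one half properly contained in $U_v$, and suppose that its other half is not contained in $U_v$. That other half then avoids $U_v$. Thus $T$ is neither a union of strands nor contained in a strand, and $V\setminus T$ meets $U_v$. Lemma 9 forces $V\setminus T\subseteq U_v$. The other half then contains $V\setminus U_v$, which we have excluded.

Every tooth is consequently of type (a), (b) or (c), or is a *ring tooth*, meaning that both halves are unions of strands. The semicut of a ring tooth has weight one. It therefore consists of the two ring edges between one pair of consecutive strands.

Let $h$ be the indicator function of $H$. The positive edges of $\delta(H)$ are the union of the semicuts. Hence $r_vc_v$ and $r_vc'_v$ are cut together, which gives $h(c_v)=h(c'_v)$. The two ring edges between consecutive strands are also cut together. It follows that

$$
\Delta=h(g_v)+h(c_v)\pmod 2
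$$

does not depend on $v$.

We now count the teeth by their semicuts.

- The number of ring teeth equals the number of color changes around the cycle $g_1,\dots,g_m$, so it is even.
- Each strand has an even number of teeth of type (c), because the two ends of $P_v$ have the same color.
- In each strand, the number of teeth of types (a) and (b) is congruent to $\Delta$ modulo two.

Thus $s\equiv m\Delta\pmod2$, and since $s$ is odd, $\Delta=1$.

Every strand now has vertices on both sides of the handle, so there are no ring teeth. No ring edge is cut, and we may assume that all $g_v$ lie in $H$ and that all $c_v,c'_v$ lie outside it. If $r_v\in H$, the edges $r_vc_v$ and $r_vc'_v$ are cut. They must be the semicut of a tooth of type (b), whose half outside the handle is $P_v$. ∎

For a comb normalized in this way, put $I=\{v:r_v\in H\}$. Let $p_v=1$ for $v\in I$ and $p_v=0$ otherwise.

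#### 3.4.3 Slacks of the tours

**Lemma 11.** *Every comb violated by $y$ satisfies*

$$
\sigma_{\tau_v}\ge2(1-p_v),\qquad \sigma_{\tau_{uv}}\ge2p_v(1+p_u). \tag{10}
$$

*For the standard comb $K(I)$, both bounds hold with equality.*

*Proof.* By Lemma 10, every edge of $\delta(H)$ between different strands counts towards the residual. Both bounds are immediate when their right-hand sides are zero.

Suppose $p_v=0$. The tour $\tau_v$ joins each of $c'_v$ and $r_v$ to a $g$-vertex of another strand. Its residual is at least two, so its slack is positive by (8). The slack is even, hence at least two.

Suppose $p_v=1$, and consider $\tau_{uv}$. The tooth of type (b) in $U_v$ is $\{r_v\}\cup P_v$ or $U_v$. This tooth and its half $P_v$ each have two runs, so its weight is at least two. The edge $d'_vg_u$ contributes one to the residual. Hence the slack is at least two.

If also $p_u=1$, the edge $r_ud_v$ contributes one more to the residual. The tooth of type (b) in $U_u$ has two runs and contributes at least one. The slack is then at least four.

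Now consider $K(I)$. Inside any path $Z(L)$, no edge contributes to the residual, and all teeth have weight zero. The remaining contributions are exactly the following.

| Tour | Case | Residual edges | Positive tooth weights | Slack |
|---|---|---|---|---|
| $\tau_v$ | $p_v=1$ | from $c'_v$ to $Z(L_1)$ | none | 0 |
| $\tau_v$ | $p_v=0$ | from $c'_v$ to $Z(L_1)$, from $Z(L_2)$ to $r_v$ | $w(\{g_v,r_v\})=1$ | 2 |
| $\tau_{uv}$ | $p_u=0,\ p_v=0$ | $r_ud_v$ | none | 0 |
| $\tau_{uv}$ | $p_u=1,\ p_v=0$ | none | $w(\{r_u\}\cup P_u)=1$ | 0 |
| $\tau_{uv}$ | $p_u=0,\ p_v=1$ | $d'_vg_u$ | $w(\{r_v\}\cup P_v)=2$ | 2 |
| $\tau_{uv}$ | $p_u=1,\ p_v=1$ | $d'_vg_u,\ r_ud_v$ | $w(\{r_u\}\cup P_u)=1$, $w(\{r_v\}\cup P_v)=2$ | 4 |

These values agree with (10). ∎

#### 3.4.4 Both directions and NP membership

*Proof of Theorem 1.* Let $f(I)$ be the number of edges of $\Gamma$ inside $I$. By Lemma 11, any comb violated by $y$ has total slack on the tours of (5) at least

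$$
2\sum_{(u,v)\in F}p_v(1+p_u)+2\sum_v(1+n_v)(1-p_v)=2\bigl(|F|+m+f(I)-|I|\bigr). \tag{11}
$$

Equality holds for $K(I)$. By (9), the quantity in (11) is smaller than $\theta$ exactly when $|I|-f(I)\ge\kappa$.

If $I$ is an independent set of size $\kappa$, Lemma 7 shows that $x^*$ violates $K(I)$. This is a Chvátal comb with teeth of sizes two and five.

Conversely, suppose $x^*$ violates some comb. By Lemma 7, the comb is violated by $y$ and its total slack on the tours is smaller than $\theta$. Its set $I$ therefore satisfies $|I|-f(I)\ge\kappa$. Deleting one endpoint of each edge inside $I$ leaves an independent set of size at least $\kappa$.

The construction takes polynomial time and uses polynomially bounded numbers. A violated Chvátal comb or simple comb is a certificate that can be checked in polynomial time, so both decision problems belong to NP. ∎

### 3.5 Odd closed alternating trails

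Fix an odd CAT $C$ of length $t$ and define its slack as $\sigma_x=t-1-2x(C\cup Q)$. Let $\alpha$ and $\beta$ be the indicator functions of its sources and sinks. Call an arc $ij$ *crossing* if $\alpha(i)\ne\beta(j)$. Let $M$ be the set of pairs $\{i,j\}$ for which both $ij$ and $ji$ belong to $C$.

**Lemma 12.** *Both arcs of every pair in $M$ are crossing, and*

$$
t=\sum_i\alpha(i)+\sum_i\beta(i)+|M|.
$$

*For $x\in\mathrm{ASEP}(n)$, let $\rho_x$ be the weight of all other crossing arcs. Then*

$$
\sigma_x=\rho_x+\sum_{\{i,j\}\in M}(1-x_{ij}-x_{ji})-1. \tag{12}
$$

*Proof.* Since $t\ge5$, no three arcs of $C$ are pairwise incompatible. Thus at most two arcs of $C$ leave or enter any node. Each of the $t$ consecutive pairs of arcs corresponds to exactly one source, sink or member of $M$. This gives the formula for $t$.

An arc $ij\in C$ is incompatible with exactly two other arcs of $C$. Hence exactly two of the following hold: $i$ is a source, $j$ is a sink, and $\{i,j\}\in M$. It follows that the arcs of the pairs in $M$ are crossing. It also follows that $C\cup Q$ is the disjoint union of those arcs and the set of all arcs from sources to sinks.

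Write $\mu$ and $\nu$ for the weights of these two sets, respectively. Summing the out-degree equations of the sources and the in-degree equations of the sinks gives

$$
t-|M|=2\nu+\mu+\rho_x.
$$

Substituting this in $\sigma_x=t-1-2\mu-2\nu$ gives (12). ∎

All terms of (12) before the final $-1$ are nonnegative. At a half-integral point the slack is an integer, so Lemma 7 applies.

Our half-integral point is a directed circular ladder. For odd $m\ge3$, take nodes $a_j,b_j$ with indices modulo $m$. Let $y$ give weight one half to the arcs

$$
a_jb_j,\qquad b_ja_j,\qquad b_jb_{j+1},\qquad a_{j+1}a_j,
$$

and zero to all other arcs. Call $\{a_j,b_j\}$ a *rung*.

The degree equations hold. After directions are forgotten, the rungs have weight one and the two cycles have edges of weight one half. A nontrivial cut either splits both cycles, splits one cycle and at least one rung, or splits all rungs. It therefore has weight at least two. By the degree equations, half of this weight goes in each direction, so $y\in\mathrm{ASEP}(2m)$.

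**Lemma 13.** *If $y$ violates an odd CAT inequality, then $M$ is the set of all rungs, and there is a vector $\xi\in\{0,1\}^m$ such that*

$$
\alpha(b_j)=\beta(b_{j+1})=\xi_j,\qquad \alpha(a_{j+1})=\beta(a_j)=1-\xi_j. \tag{13}
$$

*Every $\xi\in\{0,1\}^m$ arises from an odd CAT violated by $y$.*

*Proof.* For a violated inequality, (12) gives $\rho_y=0$ and $y_{ij}+y_{ji}=1$ for all $\{i,j\}\in M$. Thus $M$ consists of rungs, and the positive crossing arcs are exactly the arcs of those rungs.

The arcs $b_jb_{j+1}$ and $a_{j+1}a_j$ are not crossing. We may therefore write

$$
\alpha(b_j)=\beta(b_{j+1})=\xi_j,\qquad\alpha(a_{j+1})=\beta(a_j)=\eta_j.
$$

Each of $b_ja_j$ and $a_{j+1}b_{j+1}$ is crossing exactly when $\xi_j\ne\eta_j$. Hence rung $j$ belongs to $M$ if and only if rung $j+1$ does.

If $M$ were empty, Lemma 12 would give $t=2\sum_j(\xi_j+\eta_j)$, which is even. So $M$ contains every rung, and $\eta_j=1-\xi_j$.

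Conversely, given $\xi$, list the following three arcs for $j=1,\dots,m$:

$$
a_jb_j,\qquad b_ja_j,\qquad
\begin{cases}b_jb_{j+1}&\text{if }\xi_j=1,\\ a_{j+1}a_j&\text{if }\xi_j=0.\end{cases}
$$

The third arc shares a tail or a head with $b_ja_j$ and with $a_{j+1}b_{j+1}$. The only other incompatibilities are between the two arcs of a rung. The list is thus an odd CAT of length $3m$ satisfying (13). Its weight under $y$ is $3m/2$, so it is violated. ∎

*Proof of Theorem 2.* We reduce from the NP-complete problem of deciding whether an unweighted graph has a cut with at least $\kappa$ edges [9]. Let the graph have edge set $F$, with $1\le\kappa\le|F|$. After adding isolated vertices, assume that its vertices are $1,\dots,q$ with $q\ge4$ even. Take $m=2q+1$.

For a vertex $v$, put $j=2v-1$ and $z_v=\xi_j$. Define two directed paths through rungs $j$ and $j+1$:

$$
W_v^1=(b_{j+1},a_{j+1},a_j,b_j),\qquad W_v^0=(a_j,b_j,b_{j+1},a_{j+1}).
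$$

Each uses one arc of each of the two rungs and one noncrossing arc. By (13), the value of $\beta$ at the first node and the value of $\alpha$ at the last node are both $z_v$ for $W_v^1$. They are both $1-z_v$ for $W_v^0$.

Consider a tour consisting of the arc $a_mb_m$, followed by one of the two paths for each vertex, in some order. Call the $q+1$ arcs joining these pieces *links*. The tour uses one arc of every rung. By (12), its slack is the number of crossing links minus one.

For each edge $uv\in F$, order the vertices with $u$ first and $v$ second. Let $\tau_{uv}$ use $W_v^0$ for $v$ and $W_w^1$ for every $w\ne v$. Obtain $\tau'_{uv}$ by switching to the other path in position 1 and in all even positions $2,4,\dots,q$.

In both tours, the link from $u$ to $v$ is crossing exactly when $z_u=z_v$. Every other link has exactly one switched end, so it is crossing in exactly one of the two tours. Therefore

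$$
\sigma_{\tau_{uv}}+\sigma_{\tau'_{uv}}=
\begin{cases}q&\text{if }z_u=z_v,\\ q-2&\text{if }z_u\ne z_v.\end{cases}
$$

Form (5) from these $2|F|$ tours, with $\theta=q|F|-2\kappa+1$. The resulting point lies in $\mathrm{ASEP}(2m)$ and has a polynomially bounded common denominator.

For an odd CAT violated by $y$, the total slack on the tours is $q|F|-2\operatorname{cut}(z)$, where $\operatorname{cut}(z)$ counts the edges $uv\in F$ with $z_u\ne z_v$. By Lemmas 7 and 13, $x^*$ violates an odd CAT inequality if and only if some $z\in\{0,1\}^q$ has $\operatorname{cut}(z)\ge\kappa$. A violated trail is a certificate, so the problem belongs to NP. ∎

### 3.6 The $D_k$ inequalities

Fix $x\in\mathrm{ASEP}(n)$. Call a nonempty proper set $R$ *narrow* if $x(V\setminus R:R)<2$.

**Lemma 14.** *If $x$ violates (4), then $R_h=\{i_1,\dots,i_h\}$ is narrow for every $2\le h\le k-1$.*

*Proof.* Put $S=\{i_2,\dots,i_{k-1}\}$. Let $\rho$ be the weight of the arcs that have their head in $S$ and coefficient zero in (4).

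The remaining arcs with head in $S$ have coefficient two if their tail is $i_1$, and coefficient one otherwise. The only arcs with positive coefficient and head outside $S$ are $i_1i_k$ and $i_2i_1$. By the degree equations, the left-hand side of (4) equals

$$
(k-2)-\rho+x(\{i_1\}:S)+x_{i_1i_k}+x_{i_2i_1}\ \le\ k-1-\rho+x_{i_2i_1}.
$$

A violation therefore implies $\rho<x_{i_2i_1}$.

The arcs entering $R_h$ fall into three groups.

- Arcs with head $i_1$ have total weight at most $1-x_{i_2i_1}$, because $i_2\in R_h$.
- The arc $i_{h+1}i_h$ has weight at most one.
- Every other entering arc has its head in $S$ and coefficient zero, so together these have weight at most $\rho$.

Their total weight is less than two. ∎

Karger and Stein [13] proved that an undirected $n$-vertex graph with nonnegative weights and minimum cut $\lambda>0$ has $O(n^4)$ cuts of weight at most $2\lambda$. The weights $x_{ij}+x_{ji}$ have minimum cut two, and a narrow set has cut weight less than four under them. Hence there are $O(n^4)$ narrow sets.

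We search these sets by dynamic programming. Dynamic programs over chains of small cuts have been used for a different purpose in approximation algorithms for the path TSP [19, 20].

*Proof of Theorem 3.* A *state* is a triple $(a,R,b)$, where $R$ is narrow, $2\le|R|\le n-2$, and $a,b$ are distinct members of $R$. Consider orderings $i_1=a,\dots,i_h=b$ of $R$ in which all prefixes of size at least two are narrow. If one exists, let $\Phi(a,R,b)$ be the maximum over these orderings of

$$
\sum_{l=2}^h\Bigl(x_{i_li_{l-1}}+2x_{i_1i_l}+\sum_{j=2}^{l-1}x_{i_ji_l}\Bigr).
$$

For a narrow pair, $\Phi(a,\{a,b\},b)=x_{ba}+2x_{ab}$. Appending a node $u\notin R$ increases the sum by

$$
x_{ub}+2x_{au}+x(R\setminus\{a\}:\{u\}).
$$

This increment depends only on the state and on $u$. We can therefore compute $\Phi$ in order of increasing $|R|$. Start from the narrow pairs, try all one-node extensions, discard sets that are not narrow, and keep one best ordering for each state. There are $O(n^6)$ states and $O(n^7)$ transitions.

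Completing the best ordering of $(a,R,b)$ by a last node $i_k=u\notin R$ gives an inequality (4) with $k=|R|+1$. Its left-hand side minus its right-hand side is

$$
\Phi(a,R,b)+x_{au}+x_{ub}-|R|.
$$

Maximize this expression over all reached states and all $u\notin R$. By Lemma 14, every violated sequence is among those over which the maximum is taken. The maximum is therefore positive exactly when some $D_k^+$ inequality is violated, and in that case it identifies a most violated one.

Each value is a sum of polynomially many input coordinates, so the running time is polynomial in the input length. Applying the algorithm to the reversed point handles the $D_k^-$ inequalities. ∎

## 4 Conclusion

Exact separation is NP-hard for Chvátal combs and simple combs, although a subclass and a superclass of both can be separated in polynomial time. Together with [18] and [6], this determines the complexity of every class in the chain from 2-matching inequalities to combs. For the asymmetric TSP, separation is NP-hard for odd CAT and SD inequalities and polynomial for $D_k$ inequalities.

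Several questions remain. Our comb reduction uses teeth of size five, which leaves open Chvátal combs whose teeth have at most three or four vertices. The hard points are not half-integral in general, so the complexity of Chvátal comb separation at half-integral points is also undecided. The algorithm of Theorem 3 is too slow in its worst-case bound to replace current routines, but Lemma 14 supplies a valid pruning rule for them. It would be useful to know whether a similar argument covers other lifted cycle inequalities.
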